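\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\SA}{{\mathcal{A}}}
\newcommand{\SB}{{\mathcal{B}}}
\newcommand{\SH}{{\mathcal{H}}}
\newcommand{\SL}{{\mathcal{L}}}
\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\SR}{{\mathcal{R}}}
\newcommand{\SV}{{\mathcal{V}}}
\newcommand{\FN}{{\mathfrak{N}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\too}{\longrightarrow}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
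\newcommand{\coker}{\operatorname{coker}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Isomorphisms of moduli spaces of plane sheaves]{Isomorphisms of
moduli spaces of sheaves on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M(v)$ be the moduli space of semistable sheaves on the complex
projective plane with a Chern character $v$ of positive rank. When $M(v)$
has Picard number two, we prove that its automorphism group is $\PGL_3$,
and that, with a single exception, the variety $M(v)$ determines $v$ up to
twisting and duality. We also classify the moduli spaces of Picard number
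one and compute their automorphism groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $v$ be a Chern character of rank $r>0$ on the complex projective plane,
and let $M(v)$ be the moduli space of Gieseker semistable sheaves of class
$v$. Dr\'ezet and Le Potier \cite{DLP} found the classes for which $M(v)$
has positive dimension. Its Picard number is then one or two \cite{Dr3}, and
accordingly $v$ is said to have \emph{height zero} or \emph{positive height}.
We determine when two of these varieties are isomorphic, and what their
automorphisms are.

For vector bundles on a curve, these questions were answered by Kouvidakis
and Pantev \cite{KP}, and again by Hwang and Ramanan \cite{HR}. On the plane,
Woolf \cite{Wo} classified the moduli spaces of sheaves of rank zero up to
isomorphism. In rank one $M(v)$ is a Hilbert scheme $\PP^{2[n]}$, whose
automorphism group was computed by Belmans, Oberdieck and Rennemo \cite{BOR}
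and by Hayashi \cite{Ha}. The spaces of height zero are moduli spaces of
Kronecker modules \cite{Dr2}; for their vector fields in the coprime case see
\cite{BBFR}. As far as we know, both questions have remained open in higher
rank.

For $g\in\PGL_3$ and $l\in\ZZ$, the rule $U\longmapsto g^*U(l)$ defines an
isomorphism $M(v)\to M(v(l))$. We call these isomorphisms \emph{natural}. If
$r\geq3$ and the height is positive, the duality $U\longmapsto U^\vee$ is a
\emph{pseudo-isomorphism} $M(v)\dashrightarrow M(v^\vee)$, that is, an
isomorphism in codimension one. There is also an accidental isomorphism
between $\PP^{2[2]}$ and the moduli space with $(r,c_1,c_2)=(2,1,2)$.

Theorem \ref{thm:main} says that, apart from this accident, every
pseudo-isomorphism between moduli spaces of positive height is natural, or is
a natural isomorphism composed with duality. The class $v$ need not be
primitive, and $c_2$ need not be large. A Torelli theorem follows (Theorem
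\ref{thm:torelli}), and so does the equality
$$
\Aut(M(v))\,=\,\PGL_3
$$
for every $v$ of positive height (Theorem \ref{thm:aut}). The case of height
zero is settled by Corollary \ref{cor:kron}.

The proof starts from the rational map $M(v)\dashrightarrow N$ to a moduli
space of Kronecker modules constructed by Coskun, Huizenga and Woolf
\cite{CHW}. It corresponds to an edge of the effective cone, so it is
intrinsic. We first find all isomorphisms between the spaces $N$, using
rational curves as in \cite{HR} and \cite{Su}. The plane is not visible in
$N$: it is encoded in one particular Kronecker module $R$, and we have to
recover $R$. If the map is a fibration, we read $R$ from a minimal free
resolution. Otherwise the map contracts a divisor, and the image of the
divisor is described by a projected Segre variety or by its dual variety.
The technique of recognizing a discriminant intrinsically, and then passing
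to its dual, is found in \cite{HR} and \cite{BGM}.

An open subset is called \emph{big} if its complement has codimension at
least two. When two moduli spaces are compared, the objects attached to the
second one carry a prime.

\section{Kronecker modules}\label{sec:kron}

Let $V$ be a vector space whose dimension $q$ is a positive multiple of $3$.
A \emph{Kronecker module} $W$ over $V$, of dimension $\bn=(a,b)$, is an
element $w$ of
$$
\SR=\Hom(A,V\otimes B),\qquad \dim A=a,\quad \dim B=b .
$$
For modules of dimensions $\bs=(x,y)$ and $\bt=(\bar x,\bar y)$, the number
$\dim\Hom-\dim\Ext^1$ is
$$
\chi(\bs,\bt)=x\bar x+y\bar y-qx\bar y .
$$
Put $\lambda=b/a$ and $k=qa-b$. We assume that $\chi(\bn,\bn)<0$, which means
$\lambda+\lambda^{-1}<q$. A module is stable if its proper nonzero submodules
satisfy $y>\lambda x$. The moduli space $N=N(q;a,b)$ of semistable modules is
normal and projective, of dimension $1-\chi(\bn,\bn)$. Its stable locus $N^s$
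is smooth, with tangent spaces $\Ext^1(W,W)$.

The \emph{transpose} $TW$ is the module $B^*\to V\otimes A^*$. The
\emph{reflection} $\sigma W$ is the module $K\to V^*\otimes A$ over $V^*$,
where $K=\ker(V^*\otimes A\to B)$. On regular modules (those with no
preprojective or preinjective summand, for instance the semistable ones),
$\sigma$ is an equivalence which works in families, preserves $\Ext^1$ and
stability, and changes $(a,b)$ into $(k,a)$. One has $T\sigma T=\sigma^{-1}$.
An \emph{operation} is a functor $\sigma^j$ or $T\sigma^j$, followed by a
linear isomorphism of $V$ or $V^*$ with a space $V'$. It is \emph{linear} if
it consists of the last step only. Operations induce isomorphisms of moduli
spaces \cite{Dr2}.

We say that $\bn$ is \emph{reduced} if $2/q\leq\lambda\leq q/2$, and
\emph{normalized} if $1\leq\lambda\leq q/2$. Some $\sigma^j\bn$ is reduced,
and $j$ is unique if the inequalities are strict. The operations take $\bn$
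to exactly one normalized triple $(q;a,b)$, called the \emph{type} of $\bn$
or of $N$.

By counting pairs of subspaces one sees that
\begin{equation}\label{eq:count}
\operatorname{codim}\{W\in\SR \mid W \text{ has a submodule of dimension }
\bs\}\geq-\chi(\bs,\bn-\bs).
\end{equation}
Also, for any $\bs,\bt$ with $x,\bar y\geq1$, $y\leq\lambda x$ and
$\lambda\bar x\leq\bar y$,
\begin{equation}\label{eq:neg}
-\chi(\bs,\bt)\,\geq\, x\bar y\,(q-\lambda-\lambda^{-1})\,>\,0 .
\end{equation}

\begin{lemma}\label{lem:codim}
If $\bn$ is normalized, and not of type $(3;2,2)$ or $(3;3,3)$, the
non-stable modules have codimension at least three in $\SR$. For any $\bn$
the semistable locus is big, and the stable locus is big unless the type is
$(3;2,2)$.
\end{lemma}

\begin{proof}
Let $\bn=\bs+\bt$ be normalized, with $\bs$ destabilizing. The factor
$q-\lambda-\lambda^{-1}$ is at least $8/3$ for $q\geq6$, and at least $5/6$
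for $q=3$. So $-\chi(\bs,\bt)\geq3$ unless $q=3$ and $x\bar y\leq2$. In that
range the only exceptions are $(1,1)+(1,1)$, where $\chi=-1$, and
$(1,1)+(2,2)$ in either order, where $\chi=-2$.

A divisor of unstable modules would be defined by an irreducible
semi-invariant dividing all the nonconstant ones, and then $N$ would be a
point. The codimension of the strictly semistable locus depends only on the
type.
\end{proof}

\begin{lemma}\label{lem:list}
Let $\bn=\bs+\bt$ be normalized, with $\bs,\bt\neq0$. Suppose that
$\chi(\bs,\bt)\geq0$, and that $d(\bs):=ay-bx$ is at most $a$. Then one of
the following holds:
\begin{enumerate}
\item $\bs=(0,1)$;
\item $a=b$ and $\bt=(1,0)$;
\item $q=3$, $a=b\geq3$, and $\bs=(1,2)$ or $\bt=(2,1)$;
\item $q=3$, and $(\bn,\bs)$ is $((a,a+1),(1,2))$, $((5,5),(2,3))$ or
$((4,6),(2,4))$.
\end{enumerate}
In \textup{(4)} we have $\chi(\bs,\bt)=0$ and $\chi(\bs,\bs)<0$. In the first
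case of \textup{(4)} we have $d(\bs)=a-1$, and in all other cases $d(\bs)=a$.
\end{lemma}

\begin{proof}
If $x=0$ we get (1), and if $\bar y=0$ we get (2). Otherwise put
$\epsilon=d(\bs)/a=y-\lambda x=\lambda\bar x-\bar y$, so $\epsilon\leq1$. The
inequality $\chi(\bs,\bt)\geq0$ reads
$$
q\,\leq\,\lambda+\frac1\lambda+\epsilon\Big(\frac1x+\frac1{\lambda\bar y}\Big).
$$
Hence $\epsilon>0$ and $q\leq\lambda+2/\lambda+1$, which forces $q=3$ and
$1\leq\lambda\leq3/2$. If $x=1$, then $y=2$ and $\chi(\bs,\bt)=a-b+1$. If
$\bar y=1$, then either $\bar x=2$ and $a=b$, or else $\bar x=1$ and
$\chi(\bs,\bt)=b-2a+1$, whence $\bn=(2,3)$. If $x,\bar y\geq2$, the displayed
inequality requires $x=\bar y=2$, $\epsilon=1$ and $\lambda\in\{1,3/2\}$.
\end{proof}

A morphism $\gamma:\PP^1\to N^s$ comes from a family $\SA\to V\otimes\SB$ on
$\PP^1$, unique up to twist. The summands of $\SA$ and $\SB$ of degree
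$\geq i$ form a family of submodules; let $\bs_i$ be its dimension. The
anticanonical degree of $\gamma$ is
$$
q\,(a\deg\SB-b\deg\SA)\,=\,q\sum\nolimits_i d(\bs_i).
$$
Suppose that $\bn$ is normalized, that $\gamma$ is nonconstant of degree at
most $qa$, and that it passes through a general point. By stability and
\eqref{eq:count}, Lemma \ref{lem:list} applies to every $\bs_i\neq0,\bn$.
Therefore, up to twist,
\begin{equation}\label{eq:split}
\SA=\SO(e)^{x}\oplus\SO^{\bar x},\qquad \SB=\SO(e)^{y}\oplus\SO^{\bar y},
\end{equation}
with $\bs=(x,y)$ as in the lemma. Here $e=1$, except that $e=2$ is possible
for the type $(3;2,3)$ and $\bs=(1,2)$. The curves with a given splitting
\eqref{eq:split} are parametrized by an open subset of
$\Hom(\SA,V\otimes\SB)$, so they form an irreducible family.

\begin{theorem}\label{thm:kron}
If neither $N$ nor $N'$ has type $(3;2,2)$, every isomorphism
$\psi:N\to N'$ is induced by an operation.
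\end{theorem}

\begin{proof}
We may assume that $\bn,\bn'$ are normalized and that $q'a'\leq qa$. Let
$\GG$ be the Grassmannian of $b$-dimensional quotients of $V^*\otimes A$. Its
stable locus is a principal $\PGL(A)$-bundle over $N^s$. The curves
\eqref{eq:split} with $\bs=(0,1)$ are the images of the lines in this locus,
and we call them \emph{lines}. They are free of degree $qa$, and they form an
irreducible open subset $\SL$ of $\Mor(\PP^1,N^s)$. A general line avoids any
given subset of codimension two. For general $W$, the lines with
$\gamma(0)=W$ form an irreducible unirational variety, and their tangent
vectors span $T_WN$.

\step{1} \emph{After composing with $T$ if necessary, $\psi$ takes general
lines to general lines.}

The curves $\psi^{-1}\circ\gamma'$, with $\gamma'\in\SL'$ general, are dense
in a component of $\Mor(\PP^1,N^s)$. They have a splitting \eqref{eq:split},
and hence they are dense among the curves with this splitting. Evaluating a
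general such curve at $0$ gives a general pair $S\subset W$ with
$\dim S=\bs$. So for general $W$ the variety $\Gr_\bs(W)$ of these
submodules, which has dimension $\chi(\bs,\bt)$, is irreducible and
unirational.

In case (3) of Lemma \ref{lem:list}, $\Gr_\bs(W)$ is the smooth plane curve
$\det w=0$. Its degree is $a\geq3$, a contradiction. In case (4),
$\Gr_\bs(W)$ is a single point $S$, and the submodule $S$ is constant along
each of the curves. Their tangent vectors then lie in the kernel of the
surjection $\Ext^1(W,W)\to\Ext^1(S,W)$. As $\chi(\bs,\bn)<0$, they do not span
$T_WN$, again a contradiction. Finally, $T$ exchanges the cases (1) and (2).
In particular $qa=q'a'$.

\step{2} \emph{The theorem holds if one of the types is $(3;3,3)$.}

This is the only type with $qa=9$ and $\dim N=10$, so both types agree. The
sections of the generator of the class group of $N$ are the coefficients of
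$\det w$. Hence $\psi$ covers a linear isomorphism of the spaces of plane
cubics. The fiber over a smooth cubic $C$ is $\Pic^0(C)\setminus\{\SO_C\}$,
and $T$ acts on it by inversion \cite[Section 3]{Be}. So the linear
isomorphism preserves the $j$-invariant. It therefore preserves the polar
divisor of $j$, which is the discriminant, and the dual variety of the
latter, which is the Veronese surface. Thus it comes from an isomorphism
$V\to V'$. After correcting by it, $\psi$ is an automorphism of the generic
fiber, so it is the identity or $T$.

\step{3} In the other cases, let $\GG^\circ\subset\GG$ be the inverse image
of $N^\circ=N^s\cap\psi^{-1}({N'}^s)$. Its complement has codimension at
least three by Lemma \ref{lem:codim}. As the Brauer group of $\GG^\circ$
vanishes, the map $\GG^\circ\to {N'}^s$ comes from a family
$\SA'\to V'\otimes\SB'$. By Step 1 we can twist it so that $\SA'$ is trivial
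on a general line. \emph{We claim that $\SA'$ is trivial.}

Suppose that $\SA'$ is nontrivial on some line of $\GG^\circ$. Such lines
form a divisor in the variety of lines. The lines contained in a hypersurface
of $\GG$ have codimension at least two, so one of them passes through a
general point. Its image in $N'$ has a splitting \eqref{eq:split} in which
$0<x<a'$ and $a'$ divides $ex$. So the type of $N'$ is $(3;2,3)$ and $e=2$.
The curves with this splitting form a family of dimension
$$
\dim\Hom(\SA,V\otimes\SB)-\dim\End\SA-\dim\End\SB+1=27-5-11+1=12 .
$$
Our curve is free of degree $6$, so $\Mor(\PP^1,{N'}^s)$ is smooth of
dimension $12$ at it. It also lies in the closure of $\SL'$. Then this family
would be dense in the closure of $\SL'$, which is absurd.

The planes of $\GG$ generate $H_4(\GG)$, and a general plane of each family
lies in $\GG^\circ$. A bundle on $\PP^2$ which is trivial on every line is
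trivial \cite[I.3.2]{OSS}. Hence the reflexive extension of $\SA'$ to $\GG$
has $c_1=c_2=0$. It is slope semistable, being trivial on a general line. By
\cite[Theorem 2]{Si}, such a sheaf is an iterated extension of stable bundles
with vanishing Chern classes, and these are flat. Since $\GG$ is simply
connected, the claim follows.

\step{4} By Step 3 and symmetry, each of the principal bundles $\GG^\circ$
and ${\GG'}^\circ$ over $N^\circ$ becomes trivial on the other. So there are
morphisms over $N^\circ$ in both directions. Every endomorphism of
$\GG^\circ$ over $N^\circ$ is an element of $\PGL(A)$, because the maps from
$\GG^\circ$ to this affine group are constant. Hence we get an isomorphism
$\GG^\circ\to{\GG'}^\circ$ which conjugates $\PGL(A)$ into $\PGL(A')$. It
extends to $\GG\to\GG'$, since both have Picard number one. By Chow's theorem
\cite{Ch}, it comes from a linear isomorphism
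$V^*\otimes A\to {V'}^*\otimes A'$, possibly after applying the duality of
Grassmannians, which is $T\sigma$. This linear map conjugates $\End A$ into
$\End A'$, so it is a tensor product.
\end{proof}

The determinant identifies $N(3;2,2)$ with the space $\PP^5=N(6;1,1)$ of
conics, and the stable modules correspond to the smooth conics \cite{Dr2}.

\begin{corollary}\label{cor:kron}
Spaces of different types are not isomorphic, except for
$N(3;2,2)\cong N(6;1,1)$. For a type $(q;a,b)\neq(3;2,2)$, the group
$\Aut(N)$ contains $\PGL_q$ with index two if $a=b>1$ or $2b=qa$, and it
equals $\PGL_q$ otherwise.
\end{corollary}

\begin{proof}
The group $\PGL(V)$ acts faithfully, because the automorphisms of $\GG$ over
$N$ lie in $\PGL(A)$. The only nonlinear operations which fix a normalized
$\bn$ are $T$ if $a=b$, and $T\sigma$ if $2b=qa$. The second induces an outer
automorphism of $\PGL(V)$. The first acts trivially if $a=1$. If $a>1$, it
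changes $\deg\SA$ modulo $a$ on a line, so it is not in $\PGL(V)$.
\end{proof}

\section{Moduli space of sheaves on the plane}\label{sec:plane}

We recall some facts from \cite{DLP}, \cite{Dr1}, \cite{Dr3} and \cite{LP}.
Write $\mu=c_1/r$, $\Delta=\mu^2/2-\mathrm{ch}_2/r$ and
$\wp(x)=(x+1)(x+2)/2$, so that
$$
\chi(v,v')=rr'\big(\wp(\mu'-\mu)-\Delta-\Delta'\big).
$$
An exceptional bundle $E_\alpha$ is slope stable, it is determined by its
slope $\alpha$, and $0\leq\Delta_\alpha<1/2$. Every other stable sheaf
satisfies
$$
\Delta\,\geq\,\delta(\mu):=\sup_{|\mu-\alpha|<3}
\big(\wp(-|\mu-\alpha|)-\Delta_\alpha\big)\,>\,\tfrac12 .
$$
Positive height means $\Delta>\delta(\mu)$. In that case $M=M(v)$ is
irreducible and locally factorial, and $\Pic M\cong\ZZ^2$.

For exceptional bundles $X,Y$ with $\mu(X)\leq\mu(Y)$, one has
$\Ext^i(X,Y)=0$ for $i>0$ \cite[Th\'eor\`eme 6]{Dr1}. By regularity and Serre
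duality it follows that
\begin{equation}\label{eq:gap}
\begin{gathered}
\text{if } \mu(Y)-\mu(X)\geq1, \text{ then } X^\vee\otimes Y
\text{ is globally generated}\\ \text{and } \Ext^1(Y,X(-2))=0 .
\end{gathered}
\end{equation}

Let $E=E_\gamma$ have rank $c$. Let $\alpha<\gamma<\beta$ be the two
exceptional slopes from which $\gamma$ is obtained in the recursion of
\cite{DLP}; they are $\gamma\pm1$ if $\gamma\in\ZZ$. Put
$F_1=E_{\beta-3}$ and $F_2=E_\alpha$, and let $G$ be the kernel of the
surjection $F_2\otimes\Hom(F_2,E)\to E$. Then $(F_1,F_2,E)$ and $(F_1,G,F_2)$
are full strong exceptional collections. In each of them the ranks solve
Markov's equation $x^2+y^2+z^2=3xyz$. If $X,Y$ are consecutive members and
$z$ is the rank of the third, then $\dim\Hom(X,Y)=3z$ and
$\mu(Y)-\mu(X)=z/(\rk X\rk Y)$. Note that $\mu(F_2)-\mu(F_1)\geq1$ and
$\mu(E)-\mu(F_2)\leq1$.

Let $r_1,r_0,r_2$ be the ranks of $F_1,G,F_2$, so that $c+r_0=3r_1r_2$. The
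spaces
$$
P=\Hom(F_1,G),\quad Q=\Hom(G,F_2)=\Hom(F_2,E)^*,\quad V=\Hom(F_1,F_2)
$$
have dimensions $p_1=3r_2$, $p_2=3r_1$ and $q=3c$. Let
$$
\tau:P\otimes Q\too V
$$
be the composition. If $c=1$, then $(F_1,G,F_2)$ is a twist of
$(\SO(-2),\Omega,\SO(-1))$, and $\tau$ is the exterior product on $\CC^3$. If
$c=2$, it is a twist of $(\SO(-2),\SO(-1),\SO)$, and $\tau$ is the product of
linear forms. In the other cases $c\geq5$, and the largest of $r_1,r_0,r_2$
is $r_1$ or $r_2$. The largest term of a Markov triple other than $(1,1,1)$
is at least twice the product of the other two. Hence $2r_0\leq r_1r_2$, and
\begin{equation}\label{eq:markov}
p_1p_2\leq 6q/5,\qquad 3\leq p_i\leq2q/5,\qquad p_1\neq p_2\qquad(c\geq5).
\end{equation}

\begin{lemma}\label{lem:tensor}
Let $c\geq5$. Then $\ker\tau$ contains no tensor of rank one or two. If
$r_2>r_1$, every nonzero map $G\to F_2$ is injective with torsionfree
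cokernel. If $r_1>r_2$, every nonzero map $F_1\to G$ is surjective outside a
finite set.
\end{lemma}

\begin{proof}
By duality we may assume $r_2>r_1$, so $r_2\geq2r_0r_1$. Let $I$ be the image
of a map $G^{\oplus2}\to F_2$ with linearly independent components. Suppose
that the map is not injective. Then $\rk I<2r_0$, and $\mu(I)>\mu(G)$ by the
stability of $G$. So
$$
\frac1{r_0\rk I}\,\leq\,\mu(I)-\mu(G)\,\leq\,\mu(F_2)-\mu(G)\,=\,
\frac{r_1}{r_0r_2},
$$
which gives $\rk I\geq2r_0$, a contradiction. This proves the first statement
and the injectivity. If the saturation of $G$ in $F_2$ were larger than $G$,
its slope would be at least $\mu(G)+1/r_0>\mu(F_2)$.
\end{proof}

Let $R$ be the Kronecker module $P\to V\otimes Q^*$ given by $\tau$. By the
above, a submodule of $R$ with nonzero first component has second component
$Q^*$. The only exception is a $\PP^2$ of submodules of dimension $(1,2)$
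when $c=1$. So $R$ is stable. Moreover $\chi(R,R)=-q^2$ and
$2/q<p_2/p_1<q/2$. Since $\Hom(F_1,E)=(V\otimes Q^*)/P$, for a module $W$,
regarded as a map $F_1\otimes A\to F_2\otimes B$, we have
\begin{equation}\label{eq:ext}
\Ext^1(W,R)=\coker\big(\Hom(F_2\otimes B,E)\too\Hom(F_1\otimes A,E)\big).
\end{equation}

\emph{From now on $v$ has positive rank and positive height.} Let
$x_\gamma\in(0,1/2)$ be the smaller root of $\wp(-x)=\Delta_\gamma+1/2$. It
is proved in \cite[Sections 3 and 4]{CHW} that the smaller root $x_0$ of
$\wp(\mu-x)=\Delta+1/2$ satisfies $|x_0-\gamma|<x_\gamma$ for a unique
exceptional slope $\gamma$. Put
$$
(u,E)=(v,E_\gamma)\ \text{ if }\chi(E_\gamma,v)\geq0,\qquad
(u,E)=(-v^\vee,E_\gamma^\vee(3))\ \text{ otherwise}.
$$
Attach $F_1,F_2,G,R$ to this $E$, and write
$$
u=b[F_2]-a[F_1]+m[E],\qquad \bn=(a,b),\qquad h=kp_2-ap_1=-\chi(\bn,R).
$$
Here $m=\chi(E,u)=|\chi(E_\gamma,v)|$. The next three statements sharpen the
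description of the general sheaf in \cite{CHW} to a description in
codimension one.

\begin{lemma}\label{lem:num}
We have $a,b>0$, $\chi(\bn,\bn)<0$ and $m<h$. Moreover $\chi(v,v)\leq-2$.
\end{lemma}

\begin{proof}
Let $\xi_x$ be the real class of rank one, slope $x$ and discriminant $1/2$.
The roots of $\chi(\xi_x,v)$ are more than $3$ apart, and $\mu$ lies between
them. Hence
$$
\chi(\xi_{\gamma-3},v)>0,\qquad \chi(\xi_{\gamma-x_\gamma},v)>0,\qquad
\chi(\xi_{\gamma+x_\gamma},v)<0 .
$$
Put $\eta=\xi_{\mu(E)+x_\gamma-3}$. In both cases these inequalities give
$\chi(u,\eta)<0$.

Next, $m-h=\chi(u,E)$ is negative. If $u=-v^\vee$, it equals
$-\chi(E_\gamma(-3),v)<-c\,\chi(\xi_{\gamma-3},v)$. Let $u=v$. Since
$\Delta>\delta(\mu)$ and $\chi(E,v)\geq0$, we have $\mu>\gamma$, and
$\chi(v,E)<0$ if $\mu<\gamma+3$. If $\mu\geq\gamma+3$, it follows from
$\Delta=\wp(\mu-x_0)-1/2>\wp(\mu-\gamma-3)=\wp(\gamma-\mu)$.

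Let $z=c[E]-[\SO_x]$, where $x$ is a point. The classes $z,\eta$ and
$b[F_2]-a[F_1]$ lie in the plane $\chi(E,\cdot)=0$, and
$$
\chi(z,E)=\chi(\eta,\eta)=0,\quad\chi(z,\eta)=-1,\quad\chi(z,z)=-c^2,\quad
\chi(\eta,E)=3c(3-x_\gamma).
$$
Write $b[F_2]-a[F_1]=sz-t\eta$. Pairing with $\eta$ and $E$ on the right
gives $s,t>0$. Since $\chi(\eta,z)=c\chi(\eta,E)-1>1$, the form $\chi$ is
negative on the whole sector $s>0$, $t\geq0$. So $\chi(\bn,\bn)<0$. The
coordinates $a,b$ have a constant common sign on this sector, and $a=r_1$ at
$z$.

Finally $\chi(v,v)=\chi(\bn,\bn)-m(h-m)$, and $3$ divides $h$. If $q\geq6$,
then $-\chi(\bn,\bn)\geq8/3$, as one sees by normalizing. If $q=3$ and $m=0$,
then $b>a$ and $k>a$, so $-\chi(\bn,\bn)=bk-a^2\geq3$.
\end{proof}

A torsionfree sheaf $U$ is \emph{prioritary} if $\Ext^2(U,U(-1))=0$, or
equivalently $\Hom(U,U(-2))=0$. A family over a smooth base is
\emph{complete} if its Kodaira--Spencer maps are surjective. The following
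lemma goes back to \cite{Dr3}.

\begin{lemma}\label{lem:prior}
In a complete family of prioritary sheaves of class $v$, the stable sheaves
form a big open subset.
\end{lemma}

\begin{proof}
Locally on the base, the restriction to a general line is a complete family.
So, outside codimension two, the degrees of its summands differ by at most
$2$. The same then holds for the slopes of the Harder--Narasimhan factors
$U_1,\ldots,U_l$. The corresponding stratum has codimension
$-\sum_{i<j}\chi(U_i,U_j)$, and every $\chi(U_i,U_j)$ with $i<j$ is $\leq0$
\cite[Chapter 15]{LP}.

Let $l\geq2$. If $[U_1]=e[X]$ with $X$ exceptional, then $\chi(X,v)<0$, and
$\sum_{j>1}\chi(U_1,U_j)=e(\chi(X,v)-e)\leq-2$. The same applies to $U_l$. In
the remaining case $(\rk U_i)^2(2\Delta(U_i)-1)\geq1$ for $i=1,l$. With
$x=\mu(U_1)-\mu(U_l)\in[0,2]$, we get
$$
-\chi(U_1,U_l)=\rk U_1\rk U_l\,\big(\Delta(U_1)+\Delta(U_l)-1+x(3-x)/2\big)
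\geq1 .
$$
Equality is impossible, since $U_1$ and $U_l$ would have the same slope and
discriminant.

A strictly semistable sheaf is an extension of sheaves $U_1,U_2$ with the
slope and discriminant of $v$. This locus has codimension at least
$-\chi(U_1,U_2)\geq\min_i(-\chi(U_i,U_i))$, which is at least two by Lemma
\ref{lem:num}.
\end{proof}

Take a vector space $S$ of dimension $m$, and put
$$
\SH=\Hom\big(F_1\otimes A,\ (F_2\otimes B)\oplus(E\otimes S)\big).
$$
To an element of $\SH$ we attach a map $X_1\to X_0$: the element itself if
$u=v$, and its transpose if $u=-v^\vee$. Let $\SH^\circ$ be the locus where
this map is injective and its cokernel $U$ is stable.

\begin{proposition}\label{prop:open}
The set $\SH^\circ$ is big, and it is a principal bundle over an open subset
$M^\circ\subset M$, with group $\Gamma=(\Aut X_1\times\Aut X_0)/\CC^*$. If
$m>0$, then $M^\circ$ is big. If $m=0$, the complement of $M^\circ$ contains
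exactly one prime divisor $D$.
\end{proposition}

\begin{proof}
The bundle $X_1^\vee\otimes X_0$ is globally generated by \eqref{eq:gap}. So
the maps which drop rank at some point of a given line form an irreducible
set of codimension at least $r$. The maps which drop rank along a curve lie
in all these sets. If they contained a divisor, then $r=1$ and every map
which drops rank at a point would do so along a curve. The general cokernel
would be a line bundle, contradicting $\Delta>0$. So on a big open subset the
map is injective and $U$ is torsionfree.

We have $\Hom(X_0,X_0(-2))=0=\Ext^1(X_0,X_1(-2))$, so $U$ is prioritary. As
$\Ext^{>0}(X_i,X_j)=0$ and $\Hom(X_0,X_1)=0$, the family is complete, and
isomorphisms of cokernels lift uniquely. With Lemma \ref{lem:prior}, this
gives the first statement. Thus $M^\circ$ has only constant functions, and
$\Pic M^\circ$ is the character group of $\Gamma$. Its rank is two if $m>0$,
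and one if $m=0$. Now compare with $\Pic M\cong\ZZ^2$.
\end{proof}

The component $F_1\otimes A\to F_2\otimes B$ defines the Kronecker map of
\cite{CHW},
$$
\pi:M\dashrightarrow N=N(q;a,b).
$$
The sheaves which are not locally free have codimension at least $r-1$ in $M$
\cite{DLP}. So for $r\geq3$, duality is a pseudo-isomorphism
$M(v)\dashrightarrow M(v^\vee)$ by Lemma \ref{lem:prior}. We use the
following results of \cite{CHW}. The class $-K_M$ is nef, and the line it
spans divides $\Pic M\otimes\RR$ into a \emph{primary} and a \emph{secondary}
half-plane, with these properties:
\begin{enumerate}
\item[(a)] The primary half contains ample classes. The edge of the effective
cone in this half is spanned by the pullback under $\pi$ of an ample class if
$m>0$, and by $D$ if $m=0$.
\item[(b)] If $r\geq3$, duality exchanges the two halves.
\item[(c)] If $r\leq2$, the movable cone lies in the closure of the primary
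half.
\end{enumerate}

\begin{lemma}\label{lem:natural}
Suppose that a linear operation takes $R$ to a module isomorphic to $R'$, and
that $(\bn,m)=(\bn',m')$. Then the induced map $N\to N'$ is covered by a
natural isomorphism $M\to M'$.
\end{lemma}

\begin{proof}
The hypothesis gives an isomorphism of algebras
$\End(F_1\oplus G\oplus F_2)\cong\End(F'_1\oplus G'\oplus F'_2)$ which
extends $V\to V'$. By tilting, it is induced by an autoequivalence of
$D^b(\PP^2)$ taking one triple to the other, and hence $E$ to $E'$. Every
autoequivalence is a shift of some $U\mapsto g^*U(l)$ \cite{BO}, and here the
shift is zero. It takes $u$ to $u'$ and $\SH$ to $\SH'$. The ranks of $u$ and
$u'$ are equal, so $u=v$ if and only if $u'=v'$.
\end{proof}

\section{Grassmann fibration}

In this section $m>0$. Choose $j$ such that $\sigma^j\bn$ is reduced. Let
$\widetilde\SR=\Hom(\widetilde A,\widetilde V\otimes\widetilde B)$ be the
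space of modules of this dimension. Write $\sigma^jR$ as
$R_1\hookrightarrow\widetilde V\otimes R_2$, and let $R_3$ be the cokernel.
On $\widetilde\SR$ there is a matrix of linear forms
\begin{equation}\label{eq:res}
\SO\otimes\widetilde B^*\otimes R_2\too\SO\otimes\widetilde A^*\otimes R_3 ,
\end{equation}
whose kernel and cokernel at $W$ are $\Hom(W,\sigma^jR)$ and
$\Ext^1(W,\sigma^jR)$. Let $\SV$ be its cokernel sheaf, and let
$J\subset\widetilde\SR$ be the locus where $\Hom(W,\sigma^jR)\neq0$.

\begin{lemma}\label{lem:jump}
The locus $J$ has codimension at least three. Unless the type is $(3;1,1)$,
it has an irreducible component of codimension at least four.
\end{lemma}

\begin{proof}
Fix a module $I$ of dimension $(x,y)$, and a pair of linear maps
$A\to\CC^x$, $B\to\CC^y$, the second of which is onto. Asking that they form
a morphism $W\to I$ imposes $qay$ independent conditions on $W$. So the
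modules which admit such a morphism have codimension at least $1-\chi(W,I)$.

First take $\bn$ reduced and $I$ indecomposable preprojective. The numbers
$-\chi(\bn,I)$ form the increasing sequence $k,\ qk-a,\ldots$, and
$k\geq qa/2$. By this and its transpose, the modules of $\widetilde\SR$ which
are not regular have codimension at least four. The exception is the type
$(3;1,1)$, where they are reduced to $0\in\CC^3$.

For regular modules we can return to the original $\bn$ and $R$. The image of
a nonzero map $W\to R$ has nonzero first component. If its second component
is $Q^*$, the codimension is at least $1+h\geq4$. Otherwise $c=1$, and the
image is one of a two-dimensional family of submodules of dimension $(1,2)$.
The codimension is then at least $5a-2b-1=a+2h/3-1$. Since $b\geq2$, this is
at least four unless $\bn=(2,3)$, when it is three. In that case the modules
in question are unstable, while the submodules of $R$ of dimension $(2,3)$
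are stable and give points of $J$. As $0\in J$, the lemma follows.
\end{proof}

So \eqref{eq:res} is a minimal free resolution of the graded module $\SV$,
and $\SV$ is reflexive of rank $h$. Let $\FN$ be the algebraic space of
semistable modules with only scalar endomorphisms. By \eqref{eq:ext}, an
element of $\SH$ gives a module $W$ and a map $S^*\to\Ext^1(W,R)$. This map
is injective on $\SH^\circ$, since otherwise a copy of $E$ would split off.
By Proposition \ref{prop:open} and Lemma \ref{lem:codim}, $M$ agrees in
codimension one with the Grassmann bundle over $\FN\setminus J$ obtained by
descent from $\Gr(m,\SV)$.

\begin{proposition}\label{prop:fibre}
Let $m>0$, and let $\phi:M\dashrightarrow M'$ be a pseudo-isomorphism which
preserves the primary halves. Then $\phi$ is natural, unless $c=c'=1$,
$\bn=\bn'=(1,1)$ and $\{m,m'\}=\{1,2\}$.
\end{proposition}

\begin{proof}
No multiple of a divisor as in Proposition \ref{prop:open} moves, so $m'>0$
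by (a). The sections of the line bundles on the primary edge are the
semi-invariants of $\SR$. Hence $\phi$ descends to an isomorphism
$\psi:N\to N'$.

\step{1} \emph{There is an operation $\Psi$ such that, in codimension one,
$\phi$ covers $\Psi:\FN\to\FN'$.}

If the type is not $(3;2,2)$, then $N^s$ is big in $N$ and in $\FN$. So
Theorem \ref{thm:kron} applies if neither type is $(3;2,2)$. Suppose that $N$
has type $(3;2,2)$. Over a pair of lines $l_1l_2=0$, the map $\FN\to N$ is
\'etale with two sheets. They are the matrix
$\left(\begin{smallmatrix}l_1&l_3\\0&l_2\end{smallmatrix}\right)$, with
$l_1,l_2,l_3$ independent, and its transpose. Thus the discriminant is the
only divisor of $N$ over whose general point the fiber of $\pi$ is reducible.
There is no such divisor for the other types. So $N'$ also has type
$(3;2,2)$, and $\psi$ preserves the discriminant. It then preserves the
Veronese surface, so it is induced by an operation. Composing this operation
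with the transposition of $2\times2$ matrices, which acts trivially on $N$,
we can make it match the two sheets as $\phi$ does.

\step{2} For the type $(q;1,1)$ transposition acts trivially on $N$, and we
choose $\Psi$ without $T$. Use $\Psi$ to regard $\SV'$ as a module on
$\widetilde\SR$. Its fibers are $\Ext^1(W,R'')$ if $\Psi$ does not involve
$T$, and $\Ext^1(R'',W)$ if it does, where $R''$ is the transform of $R'$. As
a representation of $\GL(\widetilde A)\times\GL(\widetilde B)$, its space of
generators is a multiple of $\widetilde A^*$ in the first case, and of
$\widetilde B$ in the second.

A pseudo-isomorphism of Grassmann bundles over the same base preserves the
relative anticanonical algebra, so it is an isomorphism. Hence $\phi$ gives
an equivariant isomorphism $\Gr(m,\SV)\to\Gr(m',\SV')$ over a big open subset
of $\widetilde\SR$. This subset has trivial Picard group and only constant
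units. By Chow's theorem and reflexivity, $h=h'$, and $\phi$ comes from an
isomorphism
$$
\SV\cong\SV'\ \ (m=m')\qquad\text{or}\qquad\SV\cong{\SV'}^\vee\ \ (m+m'=h)
$$
on all of $\widetilde\SR$, equivariant up to a character.

\step{3} Suppose that $\SV\cong\SV'$. Comparing generators shows that $\Psi$
does not involve $T$. The isomorphism lifts to the resolutions
\eqref{eq:res}. By Schur's lemma the lift is given by isomorphisms
$R_2\to R''_2$ and $R_3\to R''_3$ compatible with
$\widetilde V\otimes R_2\to R_3$. So it comes from an isomorphism
$\sigma^jR\cong R''$. The dimensions of $R$ and $R'$ are both strictly
reduced, and therefore $\Psi$ is linear. By Lemma \ref{lem:natural} we may
assume that $M=M'$ and that $\Psi$ is the identity. Then $\phi$ is induced by
an automorphism of the stable module $R$, so $\phi$ is the identity.

\step{4} Suppose that $\SV\cong{\SV'}^\vee$. Dualizing the resolution of
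$\SV'$, we find that $\mathcal{E}xt^1(\SV',\SO)$ has projective dimension at
most three. So all components of its support $J'$ have codimension at most
three. By Lemma \ref{lem:jump} the type is $(3;1,1)$.

Now $\SV$ defines a bundle $\coker(\SO(-1)^{3x}\to\SO^{3x+3d})$ on $N=\PP^2$,
where $h=3d$. The equation $\chi(R,R)=-9$ reads $x(x+d)=d^2+1$, so $x$ is the
same for $\SV'$. Comparing first Chern classes shows that $d$ divides $2x$.
As $x$ is prime to $d$, and $x(x+2)=5$ has no integer solution, $d=1$.
Finally $k-a=1$ and $bk-a^2=1$ give $\bn=(1,1)$. The same holds for $\bn'$.
\end{proof}

\section{Exceptional divisor and dual variety}

In this section $m=0$. Then $u=v$, and $\pi$ is birational. Since $r>0$ and
$h>0$,
\begin{equation}\label{eq:ineq}
bp_1>ap_2,\qquad kp_2>ap_1 .
\end{equation}
For $c\leq2$ this says that $b>a$ and $k>a$. In particular the type is not
$(3;2,2)$, and $M\setminus D\dashrightarrow N$ is a pseudo-isomorphism.

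An \emph{entry} of a tensor in $A^*\otimes C\otimes V$ is a vector of $V$
obtained by contracting it with an element of $A$ and an element of $C^*$.
For $f:A\to P$ and $g:C^*\to Q$, let $\tau(f,g)$ be the tensor with entries
$\tau(f(x)\otimes g(y))$. Put
$$
Q_f=\{\tau(f(\cdot)\otimes y)\mid y\in Q\}\subset A^*\otimes V,\qquad
L_f=Q_f^\perp\subset A\otimes V^* .
$$
We have $\dim Q_f=p_2$ if $c\geq2$ and $f\neq0$, and also if $c=1$ and
$\rk f\geq2$.

Define an irreducible closed subset $Z\subset\SR$ as follows. If $b\leq p_2$,
it is the closure of the set of tensors $\tau(f,g)$, with $C=B$. If
$b\geq p_2$, it is the closure of the set of modules isomorphic to
\begin{equation}\label{eq:large}
(\tau(f,\mathrm{id}),w_1):A\too V\otimes(Q^*\oplus B_1)
\end{equation}
for some $f$ and $w_1$. The two definitions agree for $b=p_2$. We call $v$
\emph{small} if $b\leq p_2$, and \emph{large} otherwise. For a general module
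\eqref{eq:large}, the subspace $B^*\subset A^*\otimes V$ contains $Q_f$, and
$K$ is a general $k$-dimensional subspace of $L_f$. For primitive $v$, a
corresponding dichotomy appears in the description of the movable cone by Li
and Zhao \cite{LZ}.

\begin{lemma}\label{lem:stable}
A general element $W$ of $Z$ is stable.
\end{lemma}

\begin{proof}
Let $v$ be small. Then $f$ and $g$ are injective. If $c\geq2$, every nonzero
vector of $A$ generates $B$. If $c=1$, then $W$ is a submodule of $R$ of
dimension $(2,3)$. In both cases $W$ is stable.

Let $v$ be large. Fix $f$ of maximal rank and take $w_1$ general. There is an
obvious morphism $W\to R$. Suppose that $W$ has a destabilizing submodule, of
dimension $\bs=(x,y)$. We may take it to be generated by its first component.
Let $I$ be its image in $R$.

If the second component of $I$ is $Q^*$, the count behind \eqref{eq:count}
applies to $w_1$. It gives $\chi(\bs,\bn-\bs)\geq0$, contrary to
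\eqref{eq:neg}. If $I=0$, the submodule lies in the kernel of $W\to R$, which
is a general module of dimension $\bn-(p_1,p_2)$. As $p_2<\lambda p_1$, this
again contradicts \eqref{eq:count} and \eqref{eq:neg}.

There remains the case $c=1$, $\dim I=(1,2)$. Here $a\geq3$, so the inverse
image of $I$ has dimension $\bn-(2,1)$. Write this as
$\bs+(\bar x,\bar y)$. As $I$ depends on two parameters, the same count gives
$\chi(\bs,(\bar x,\bar y))\geq-2$. But $1<\lambda<2$, so $y<2x$ and
$\bar y\geq\bar x+2$. Hence
$-\chi(\bs,(\bar x,\bar y))>x(\bar y-\bar x)\geq2$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:center}
The closure of $\pi(D)$ is the image of $Z$ in $N$.
\end{proposition}

\begin{proof}
Consider the vector space of maps
\begin{equation}\label{eq:family}
\begin{pmatrix}f&s\\w_0&g\end{pmatrix}:\
(F_1\otimes A)\oplus G\too G\oplus(F_2\otimes B),\qquad s\in\CC .
\end{equation}
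Let $U$ be the cokernel of a general such map with $s=0$.

\step{1} \emph{The map is injective on fibers outside a finite set, so $U$ is
torsionfree of class $v$.}

Suppose that $c\leq2$ or $r_2>r_1$. Then $g$ is injective on fibers outside a
finite set. This follows from Lemma \ref{lem:tensor} if $c\geq5$, from
$b\geq2$ if $c=2$, and from $b\geq3$ if $c=1$. Put $Y=\coker g$. The bundles
$F_1^\vee\otimes G$ and $F_1^\vee\otimes F_2$ are globally generated. So,
away from that finite set, $(f,w_0):F_1\otimes A\to G\oplus Y$ drops rank in
codimension at least $r+1\geq2$.

Suppose that $c\geq5$ and $r_1>r_2$. Then $f$ is surjective outside a finite
set, and $G^\vee\otimes F_2$ is globally generated. The same argument applies
to $(w_0,g):\ker f\oplus G\to F_2\otimes B$.

\step{2} \emph{The sheaf $U$ is prioritary.}

Suppose that $c\leq2$ or $r_1>r_2$. Then
$\Ext^1(F_2,(F_1\oplus G)(-2))=0$ by \eqref{eq:gap}, and by
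$H^1(\Omega(-1))=0$ if $c=1$. So $\Hom(F_2,U(-2))=0$, and any map
$U\to U(-2)$ factors through $\coker f$. This is a torsion sheaf (note that
$a\geq2$ if $c=1$), so the map is zero.

Suppose that $c\geq5$ and $r_2>r_1$. The sheaf $Y$ is an extension of $F_2/G$
by $F_2^{b-1}$. By the stability of $F_2$, its subsheaves have slope at most
$$
\mu(F_2)+r_0\big(\mu(F_2)-\mu(G)\big)\,=\,\mu(G)+\frac{r_1}{r_0r_2}+
\frac{r_1}{r_2}\,\leq\,\mu(G)+1 .
$$
Hence $\Hom(G\oplus F_2,(G\oplus Y)(-2))=0$. Also
$\Ext^1(G\oplus F_2,F_1(-2))=0$ by \eqref{eq:gap}. So
$\Hom(G\oplus F_2,U(-2))=0$, which suffices.

\step{3} The family \eqref{eq:family} is complete, since $(F_1,G,F_2)$ is a
strong collection. By Lemma \ref{lem:prior}, $U$ is stable, and the map to
$M$ is smooth at it. We have $\Hom(E,U)\neq0$, because the groups
$\Ext^*(E,F_i)$ vanish, $\Ext^1(E,G)=\CC$ and $s=0$. So $U\notin M^\circ$,
and the hyperplane $s=0$ dominates $D$.

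For $s\neq0$, the cokernel of \eqref{eq:family} is that of
$w_0-s^{-1}\tau(f,g)$. If $v$ is small, multiply this module by $-s$. If $v$
is large, write $B=Q^*\oplus B_1$ by means of $g$, and multiply the
$Q^*$-component by $-s$. The limit for $s\to0$ is a general element of $Z$,
which is stable by Lemma \ref{lem:stable}.
\end{proof}

For large $v$, let $\sigma Z\subset\Hom(K,A\otimes V^*)$ be the closure of
the set of reflections of the stable elements of $Z$.

\begin{lemma}\label{lem:dual}
Let $v$ be large and $c\geq2$. The dual variety of $\sigma Z$ is contained in
the cone $\{\tau(f,g)\}\subset A^*\otimes K\otimes V$. If $c\geq5$, the two
are equal.
\end{lemma}

\begin{proof}
An element $w$ of $\Hom(K,A\otimes V^*)$ defines a bilinear form
$\langle w,\tau(f,g)\rangle$ on $\Hom(A,P)\times\Hom(K^*,Q)$. It lies in
$\sigma Z$ if and only if $w(K)\subset L_f$ for some $f\neq0$, that is, if
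and only if the left kernel of the form is nonzero. So $\sigma Z$ is a union
of the linear spaces $\tau(f,\cdot)^\perp$, which proves the inclusion.

Let $c\geq5$. By Lemma \ref{lem:tensor}, applied to each entry,
$(f,g)\mapsto\tau(f,g)$ embeds the product of the two projective spaces. The
dual variety of the image consists of those $w$ for which both kernels are
nonzero. The right kernel is always nonzero, since $kp_2>ap_1$. So this dual
variety is $\sigma Z$, and we conclude by biduality.
\end{proof}

\begin{proposition}\label{prop:div}
Let $m=0$. Every pseudo-isomorphism $\phi:M\dashrightarrow M'$ which
preserves the primary halves is natural.
\end{proposition}

\begin{proof}
By (a), we have $m'=0$ and $\phi(D)=D'$. So $\phi$ induces a
pseudo-isomorphism $N\dashrightarrow N'$. It is an isomorphism, as the class
groups have rank one. By Theorem \ref{thm:kron} and Proposition
\ref{prop:center}, it is induced by an operation $\Psi$ which takes a general
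element of $Z$ to a general element of $Z'$. In particular $c=c'$. By Lemma
\ref{lem:natural}, it suffices to show that $\Psi$ can be chosen linear, with
$\Psi R\cong R'$. We omit the linear part of $\Psi$ from the notation.

\step{1} \emph{Exchanging $M$ and $M'$ if necessary, $\Psi$ is one of $1$,
$T$, $\sigma$, $T\sigma$, $T\sigma^2$. For $\sigma$ and $T\sigma^2$ we have
$b>k$. If $c\leq2$, then $\Psi$ is $1$ or $T\sigma$.}

Define $n_i$ by $n_0=a$, $n_1=b$ and $n_{i-1}+n_{i+1}=qn_i$. Then $n_i$ is a
constant multiple of $\cosh((i-i_0)\theta)$, for some real $i_0$ and
$\theta>0$. If $c\geq5$, then \eqref{eq:markov} and \eqref{eq:ineq} give
$qb>2a$ and $qk>2a$. So $n_{\pm2}>n_0$, which means $|i_0|<1$. If $c\leq2$,
then $n_{\pm1}>n_0$, which means $|i_0|<1/2$. If $\Psi$ is $\sigma^{-j}$ or
$T\sigma^{1-j}$, the same bounds for $M'$ apply to $|j-i_0|$. So $|j|\leq1$,
and $j=0$ if $c\leq2$. If $j=-1$, then $i_0<0$, that is, $b>k$.

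\medskip
We shall use the following count several times. Suppose that a general member
of an irreducible family satisfies one of a set of conditions indexed by
points of $\PP^{l-1}$, each of codimension at least $e$. Then $e<l$. For
instance, let $\Psi=T\sigma$, so that $b'=k$, and suppose that $b\geq p_2$
and $k\geq p'_2$. Then a general $K\subset L_f$ contains some $Q'_{f'}$. By
this and by symmetry,
\begin{equation}\label{eq:two}
p'_2(b-p_2)<ap'_1,\qquad p_2(k-p'_2)<ap_1 .
\end{equation}

\step{2} \emph{The case $c=1$.}

Every isomorphism $V\to V'$ takes $R$ to $R'$, so we only have to exclude
$T\sigma$. Here $b,k\geq3$. We may identify $V$ and $V'$ with
$\bigwedge^2\CC^3$ and $\bigwedge^2\CC^{3*}$. Put
$X=f\circ {f'}^*\in\End\CC^3$. The pairing of $Q_f$ with $Q'_{f'}$ has matrix
$\operatorname{tr}(X)\,\mathrm{id}-X$. So $Q'_{f'}\subset L_f$ forces $X=0$.
As $f'\neq0$, we get $a>3$, and $f'$ lies in a vector space of dimension
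$3(a-3)$. The count now gives $3(b-3)<3(a-3)$, contradicting $b>a$.

\step{3} \emph{The case $c=2$.}

Suppose that $\Psi=T\sigma$. If $b,k\geq3$, then \eqref{eq:two} gives
$6a=b+k\leq2a+4$, so $a=1$. If $b$ or $k$ is at most $2$, then also $a=1$. By
symmetry assume that $2\leq k\leq3\leq b$. According to $Z$, the space $K$ is
a general subspace of $\Sym^2\Pi$, for a general $2$-dimensional subspace
$\Pi$ of a $3$-dimensional space. According to $Z'$, it is a general subspace
of the space of multiples of a general linear form. In both descriptions the
spaces $\PP(K)$ sweep out the determinantal cubic, whose singular locus is
the Veronese surface. But $\PP(K)$ meets this surface in at least two points
in the first description, and in at most one in the second. So $\Psi=1$.

Consider the entries of the elements of $Z$ if $v$ is small, and of the dual
variety of $\sigma Z$ if $v$ is large. Their closure is a nonzero
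$\GL_3$-invariant cone of singular conics, by Lemma \ref{lem:dual}. Hence it
determines the Veronese surface in $\PP(V)$, and therefore $\tau$. As $\Psi$
preserves it, $\Psi R\cong R'$.

\step{4} \emph{Let $c\geq5$. Then either $v,v'$ are both small and
$\Psi\in\{1,T\}$, or both are large and $\Psi\in\{1,T\sigma^2\}$.}

By Lemma \ref{lem:tensor}, $\tau$ embeds $\PP(P)\times\PP(Q)$ in $\PP(V)$.
Let $\Sigma\subset V$ be the cone over the image. Its linear subspaces have
dimension at most $2q/5$. If $v$ is small, the entries of $Z$ lie in
$\Sigma$. If $v$ is large, the entries of $Z$ fill $V$. In that case the
entries of $\sigma Z$ contain the contraction of $L_f$ with any nonzero
element of $A^*$, a subspace of dimension at least $q-p_2\geq3q/5$. So if $v$
is large and $\Psi\neq T\sigma^2$, then $v'$ is large.

If $\Psi$ is $\sigma$ or $T\sigma^2$, then $b>qa/2$, so $v$ is large. If
$\Psi=T\sigma$, then $b+b'=qa$, so one of $v,v'$ is large. All the cases
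except $\sigma$ are symmetric in $v$ and $v'$. So it remains to exclude $T$,
$\sigma$ and $T\sigma$ when both are large.

Let $\Psi=T$. There is an injection $Q'\to A$ on which each of the $b-p_2$
rows $A\to V$ of $w_1$ restricts to an element of $P'\subset\Hom(Q',V)$. So
$(b-p_2)(qp'_2-p'_1)<ap'_2$. By symmetry we may assume that
$x:=b-p_2\geq a-p'_2$. Then \eqref{eq:markov} gives $13qx/15<x+2q/5$, which
is impossible for $x\geq1$.

Let $\Psi=\sigma$. There is a surjection $A\to{Q'}^*$ which takes $K$ into
$P'\subset{Q'}^*\otimes V^*$. On each vector of $L_f$ this imposes at least
$qp'_2-p'_1-p_2\geq qp'_2/2$ conditions. So $kq/2<a$, contradicting Step 1.

Let $\Psi=T\sigma$. By \eqref{eq:markov},
$$
p_2+\frac{p_1}{p_2}=p_1p_2\Big(\frac1{p_1}+\frac1{p_2^2}\Big)\leq
\frac{6q}5\cdot\frac{13}{36}<\frac q2 ,
$$
and the same holds for $v'$. Then \eqref{eq:two} gives $b+k<qa$, which is
false.

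\step{5} Let $c\geq5$. Put $C=B$ in the small case and $C=K$ in the large
case. By Step 4 and Lemma \ref{lem:dual}, $\Psi$ identifies the cone
$\{\tau(f,g)\}\subset A^*\otimes C\otimes V$ with the corresponding cone for
$M'$. It exchanges the factors $A^*$ and $C$ if and only if it involves $T$.
Taking entries, we get $\Sigma=\Sigma'$. The projective variety $\PP(\Sigma)$
determines its two rulings, and the restriction map $V^*\to P^*\otimes Q^*$.
So $\tau'$ is isomorphic to $\tau$, possibly after exchanging $P$ and $Q$.

Suppose that $(a,\dim C)\neq(1,1)$. When the vector of $A$ varies, the entry
moves in the ruling $\PP(P)\times\{\mathrm{pt}\}$, and when the vector of
$C^*$ varies, it moves in the other ruling. Hence $P$ and $Q$ are exchanged
exactly when $A^*$ and $C$ are. An exchange of both would reverse the first
inequality of \eqref{eq:ineq} in the small case, and the second in the large
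case. So neither is exchanged.

If $a=\dim C=1$, then \eqref{eq:ineq} tells which of $p_1,p_2$ is larger, so
$P$ and $Q$ are not exchanged. The exchange of $A^*$ and $C$ acts trivially
on $N$, and can be dropped. In all cases $\Psi$ is linear and
$\Psi R\cong R'$.
\end{proof}

\section{Torelli theorem}

We call $\{v,v'\}$ the \emph{accidental pair} if, up to twisting each of
them, their invariants $(r,c_1,c_2)$ are $(1,1,2)$ and $(2,1,2)$.

\begin{theorem}\label{thm:main}
Let $v,v'$ have positive rank and positive height, and suppose that they are
not the accidental pair. Let $\phi:M(v)\dashrightarrow M(v')$ be a
pseudo-isomorphism. Then there are $g\in\PGL_3$ and $l\in\ZZ$ such that
either $\phi(U)=g^*U(l)$, or else $r\geq3$ and $\phi(U)=g^*U^\vee(l)$ for
general $U$.
\end{theorem}

\begin{proof}
The map $\phi$ preserves the canonical class, so it preserves or exchanges
the two halves. If both ranks are at most two, it preserves them by (c). If
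one of the ranks is at least three, we can arrange the same by composing with
duality, by (b). Now apply Propositions \ref{prop:fibre} and \ref{prop:div}.
In the case left out there, $u$ and $u'$ are twists of
$[\SO(-1)]-[\SO(-2)]+m[\SO]$ with $m=1,2$. This is the accidental pair.
\end{proof}

\begin{theorem}[Torelli]\label{thm:torelli}
Let $v,v'$ have positive rank and positive height. Then $M(v)\cong M(v')$ if
and only if one of the following holds:
\begin{enumerate}
\item $v'$ is a twist of $v$;
\item $v'$ is a twist of $v^\vee$, and $M(v)$ is a Fano variety;
\item $\{v,v'\}$ is the accidental pair.
\end{enumerate}
\end{theorem}

\begin{proof}
For $r\leq2$ the class $v^\vee$ is a twist of $v$. Let $r\geq3$. If duality
is an isomorphism, the ample cone meets both halves by (a) and (b), so
$-K_M$ is ample. Conversely, let $-K_M$ be ample. Since this class is nef on
$M(v^\vee)$, the two ample cones meet, and duality is an isomorphism.

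By Theorem \ref{thm:main}, it only remains to show that the spaces in (3) are
isomorphic. For them $E=\SO$ and $\bn=(1,1)$, and $N$ is the dual plane. The
bundle defined by $\SV$ has fiber $H^0(\SO_\ell(2))$ at a line $\ell$. It is
the symmetric square of a bundle of rank two, up to twist, so
$\Gr(1,\SV)\cong\Gr(2,\SV)$. This gives a pseudo-isomorphism between the two
moduli spaces. One of them is $\PP^{2[2]}$, whose two contractions are a
fibration and a divisorial contraction. So its nef and movable cones agree,
and the pseudo-isomorphism is an isomorphism.
\end{proof}

A space of height zero has Picard number one, so it is not isomorphic to any
of the above. By \cite{Dr2} it is a space $N(3c;a,b)$, where $c$ is the rank
of the exceptional bundle which computes $\delta(\mu)$, and $a,b$ are the
exponents in Dr\'ezet's two-term resolution. Thus Corollary \ref{cor:kron}
completes the classification in positive rank.

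\section{Automorphisms of the moduli space}

\begin{theorem}\label{thm:aut}
Let $v$ have positive rank and positive height. Then $\Aut(M(v))=\PGL_3$. The
group of pseudo-automorphisms of $M(v)$ is $\PGL_3\times\ZZ/2\ZZ$ if $r\geq3$
and $2\mu\in\ZZ$, and it is $\PGL_3$ otherwise.
\end{theorem}

\begin{proof}
The space $V$ generates the homogeneous bundle $F_1^\vee\otimes F_2$, which
has positive degree. So $V$ is a nontrivial representation of
$\mathrm{SL}_3$. As $\PGL(V)$ acts faithfully on $N$, and $\PGL_3$ is simple,
$\PGL_3$ acts faithfully on $M$. By Theorem \ref{thm:main}, there are further
pseudo-automorphisms exactly when $r\geq3$ and $2\mu\in\ZZ$. They form the
coset of the involution $U\mapsto U^\vee(2\mu)$, which commutes with $\PGL_3$
and exchanges the two halves. By the proof of Theorem \ref{thm:torelli}, it
suffices to show that $M$ is not Fano in this case.

Let $X$ be the exceptional bundle of slope $\mu$. Its rank is one or two. The
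class $v-[X]$ has rank at least two and positive height, so it is the class
of a slope stable bundle $F$ \cite{DLP}. We have
$\dim\Ext^1(X,F)\geq1-\chi(X,v)\geq2$. Consider the nonsplit extensions
$$
0\too F\too U\too X\too0 .
$$
The only proper nonzero saturated subsheaf of $U$ of slope $\mu$ is $F$, and
$\Delta(F)>\Delta$. So $U$ is stable, and it determines the extension class
up to a scalar. A pencil of extensions therefore gives a nonconstant map
$\PP^1\to M$. Its anticanonical degree is $\chi(F,X)-\chi(X,F)$, which is
zero because the slopes are equal. So $-K_M$ is not ample.
\end{proof}

\end{document}
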